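\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{helly}{Helly's Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the finiteness principle for nonnegative interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We give a short, self-contained proof of the theorem of Fefferman, Israel
and Luli \cite{FIL2} on interpolation by smooth nonnegative functions. The
tools are the theorems of Helly, Taylor and Ascoli, Cramer's rule, and
partitions of unity. No earlier finiteness principle or extension theorem
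is assumed.

Throughout, $m,n\ge1$ are fixed integers. The space $C^m(\R^n)$ consists of
the functions whose derivatives of order at most $m$ are continuous and
bounded. The space $C^{m-1,1}(\R^n)$ consists of the continuous functions
whose distribution derivatives of order at most $m$ lie in $L^\infty$. Both
carry the norm $\max_{|\beta|\le m}\|\partial^\beta F\|_{L^\infty}$. The
letters $c$, $C$ stand for positive constants that depend on $m$, $n$ alone
and may change from line to line, and $\#(S)$ is the cardinality of $S$.
Put
\[
D=\binom{m+n-1}{n},\qquad N=\binom{m+n}{n+1}.
\]

Here is the result to be proved.

\begin{theorem}\label{main}
Let $k^\#=(D+1)^{2N+2}$. There is a constant $C^\#=C(m,n)$ with the
following property. Consider either of two settings.
\begin{description}
\item[(A) $C^m$ FLAVOR] $\X=C^m$, and $E\subset\R^n$ is finite.
\item[(B) $C^{m-1,1}$ FLAVOR] $\X=C^{m-1,1}$, and $E\subset\R^n$ is
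arbitrary.
\end{description}
Let $f:E\to[0,\infty)$. Assume that on each $S\subset E$ with
$\#(S)\le k^\#$, the function $f$ agrees with an everywhere nonnegative
$F^S\in\X(\R^n)$ of norm at most $1$. Then $f$ agrees on all of $E$ with an
everywhere nonnegative $F\in\X(\R^n)$ of norm at most $C^\#$.
\end{theorem}

Applied to $f+1$, Theorem \ref{main} yields the finiteness principle
without a sign condition. That principle was conjectured by Brudnyi and
Shvartsman \cite{BS}, and proved by Shvartsman \cite{S87} for $m=2$ and by
Fefferman \cite{F1} in general. The proof of Theorem \ref{main} in
\cite{FIL2} is a reduction to the finiteness principle for shape fields.
The latter is the main result of the long paper \cite{FIL1}, which builds
on \cite{F1,F2}.

Our argument keeps the outline of \cite{F1,F2,FIL1}. From those papers and
\cite{FK} we take the induction over monotonic sets $\cA$ of multiindices,
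the use of Helly's theorem to move jets between points, the freezing of the
derivatives indexed by $\cA$, the anisotropic dilations, and the
Calder\'on--Zygmund stopping rule. Lemma \ref{mult} is a form of Whitney
convexity \cite{F2}. Lemma \ref{jets} is a variant of the Transport Lemma
of \cite{FIL1}, and the shift to a midpoint in Lemma \ref{local} also has a
counterpart there. The proof becomes short because of three changes.

\begin{itemize}
\item The inductive statement concerns functions on an arbitrary convex
domain, and we change variables at every step. Its hypothesis can then be
stated with the monomials $x^\alpha$ themselves. Shape fields, their
convexity, refinements and bases, and the multiplication of jets all
disappear. Every function we patch is nonnegative, so no second extension
argument is needed to restore the sign.

\item The next set $\cA$ is read off from the largest minor of one matrix,
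and progress is measured by the integer $\sum_{\alpha\in\cA}(m-|\alpha|)$.
This replaces the order relations on multiindices and on sets of
multiindices, together with the relabeling arguments based on them.

\item One polynomial $P^y$ is attached to every point of the domain before
any cubes are chosen, and it serves at all scales. Cubes that miss $E$ or
cross the boundary need no separate treatment.
\end{itemize}

The subject begins with Whitney \cite{W}, whose patching argument we use.
For the unconstrained principle, a different proof was found by Carruth,
Frei-Pearson, Israel and Klartag \cite{CFIK}. It uses induction on an
integer-valued complexity, which Carruth, Frei-Pearson and Israel
\cite{CFI} bounded by a polynomial in $D$. Jiang and Luli \cite{JL} treat
nonnegative interpolation directly when $m=n=2$. We do not try to optimize
$k^\#$; for its reduction to $2^D$ once a finiteness principle is known,
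see Bierstone--Milman \cite{BM}, Shvartsman \cite{S08}, and
Jiang--Luli--O'Neill \cite{JLO}.

Section \ref{prelim} contains notation and three elementary lemmas.
Section \ref{induction} carries out the induction, and Section \ref{end}
deduces Theorem \ref{main}.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Background Notation}

For $x\in\R^n$ we set $|x|=\max_j|x_j|$. A cube $Q$ has sidelength
$\delta_Q$, and $aQ$ is the concentric cube of sidelength $a\delta_Q$.
Dyadic cubes are half-open, and $Q^+$ is the dyadic parent of $Q$.

Let $\cM$ be the set of multiindices of order at most $m-1$, and let $\cP$
be the span of the monomials $x^\beta$, $\beta\in\cM$. Thus $\dim\cP=D$.
The Taylor polynomial of $F$ at $y$ of order $m-1$ is denoted by $J_yF$.
For $R\in\cP$ we put
\[
|R|_{y,\delta}=\max_{\beta\in\cM}\delta^{|\beta|}
\frac{|\partial^\beta R(y)|}{\beta!},\qquad |R|=|R|_{0,1}.
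\]
Expanding $R$ about $y$ shows that
\begin{equation}\label{move}
|R|_{z,\delta}\le C|R|_{y,\delta}\quad\text{if }|y-z|\le5\delta .
\end{equation}

We treat the two flavors together, so $\X$ is either $C^m$ or $C^{m-1,1}$.
In the second case, statements about derivatives of order $m$ hold almost
everywhere. For open $\Omega\subset\R^n$, the space $\X(\Omega)$ and its
norm $\|\cdot\|_\Omega$ are defined as on $\R^n$. Suppose
$\Omega\subset[-1,1]^n$ is open and convex, $x,y\in\Omega$,
$F\in\X(\Omega)$ and $P\in\cP$. Then $\|P\|_\Omega\le C|P|$ and
$|J_yF|\le C\|F\|_\Omega$. Taylor's theorem, applied to $F-P$, gives
\begin{equation}\label{taylor}
|\partial^\beta(F-J_yF)(x)|\le C\|F-P\|_\Omega\,|x-y|^{m-|\beta|}
\quad\text{for }|\beta|\le m.
\end{equation}
These constants do not depend on $\Omega$.

A set $\cA\subset\cM$ is \underline{monotonic} if it contains, with each
$\alpha$, every element of $\cM$ of the form $\alpha+\gamma$, where
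$\gamma$ is a multiindex. For such $\cA$, let $V_\cA$ be the space of all
$R\in\cP$ with $\partial^\alpha R\equiv0$ for every $\alpha\in\cA$. Since
$\partial^\alpha(x-y)^\beta\equiv0$ for $\alpha\in\cA$ and
$\beta\in\cM\setminus\cA$, we have
\begin{equation}\label{V}
V_\cA=\operatorname{span}\{(x-y)^\beta:\beta\in\cM\setminus\cA\}
\quad\text{for every }y\in\R^n.
\end{equation}
The \underline{weight} of an arbitrary set $\cB\subset\cM$ is the integer
\[
w(\cB)=\sum_{\beta\in\cB}(m-|\beta|).
\]
It increases with $\cB$, from $w(\emptyset)=0$ to $w(\cM)=N$.

\subsection{Local Problems}

A \underline{local problem} $(\Omega,E,f)$ consists of a nonempty open
convex set $\Omega\subset[-1,1]^n$, a finite set $E\subset\Omega$, and a
function $f:E\to[0,\infty)$. Below, $S$ ranges over subsets of $E$,
including the empty set. Define
\[
\cF(S)=\{F\in\X(\Omega):F\ge0\text{ on }\Omega,\ F=f\text{ on }S\}.
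\]
Let $\Gamma_k(M)$ be the set of all $P\in\cP$ such that, whenever
$\#(S)\le k$, some $F\in\cF(S)$ satisfies $\|F-P\|_\Omega\le M$.

For $y\in\Omega$ and a convex set $\cC\subset\X(\Omega)$, define
\[
G_k(y,\cC)=\bigcap_{\#(S)\le k}\{J_yF:F\in\cC\cap\cF(S)\}.
\]
This is a convex subset of $\cP$. It increases with $\cC$ and decreases
with $k$. To show that it is nonempty we use the following classical fact;
see \cite{R}.

\begin{helly}
A finite family of convex sets in $\R^D$ has a common point, provided that
every subfamily with at most $D+1$ members has one.
\end{helly}

\begin{lemma}\label{hel}
If $\cC$ meets $\cF(S)$ whenever $\#(S)\le(D+1)k$, then
$G_k(y,\cC)\ne\emptyset$ for every $y\in\Omega$.
\end{lemma}

\begin{proof}
Given $S_0,\dots,S_D$ with at most $k$ points each, take
$F\in\cC\cap\cF(S_0\cup\dots\cup S_D)$. Then $J_yF$ lies in the $D+1$
corresponding sets of jets. Now apply Helly's theorem.
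\end{proof}

\begin{lemma}\label{mult}
There is a constant $C_*=C(m,n)\ge2$ with the following property. Suppose
that $P\pm R\in\Gamma_k(M)$ and $|R-\lambda x^\beta|\le M$, where
$\lambda\in\R$ and $\beta\in\cM$. Then
$P\pm\lambda x^{\beta+\gamma}\in\Gamma_k(C_*M)$ for every multiindex
$\gamma$ with $\beta+\gamma\in\cM$.
\end{lemma}

\begin{proof}
Let $\#(S)\le k$. The hypotheses give $F_\pm\in\cF(S)$ of the form
$F_\pm=P\pm\lambda x^\beta+g_\pm$, with $\|g_\pm\|_\Omega\le CM$. Let
$\theta$ be $x^\gamma$ or $-x^\gamma$. Since $|\theta|\le1$ on $\Omega$,
the function
\[
\tfrac{1+\theta}2F_++\tfrac{1-\theta}2F_-
=P+\lambda\theta x^\beta+
\left(\tfrac{1+\theta}2g_++\tfrac{1-\theta}2g_-\right)
\]
belongs to $\cF(S)$. The term in parentheses has norm at most $CM$.
\end{proof}

\subsection{Largest Minors}

By a \underline{largest minor} of a matrix we mean one of maximal absolute
value among the minors of all sizes. The empty minor is allowed, and
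equals $1$.

\begin{lemma}\label{minor}
For each $K\ge2$ there exists $T=T(m,n,K)$ as follows. Given
$R_1,\dots,R_d\in\cP$ with $d\le D+1$, there is a $\tau\in[2,T]^n$ such that
the polynomials $\hat R_i(x)=R_i(\tau_1x_1,\dots,\tau_nx_n)$ have the
property below.

Let $H$ be the matrix whose $(i,\beta)$ entry is the coefficient of
$x^\beta$ in $\hat R_i$, and let $\cB\subset\cM$ be the set of columns of a
largest minor of $H$. Then for each $\beta\in\cB$ there are
$c_1,\dots,c_d\in[-1,1]$ with
\[
\Big|\sum_ic_i\hat R_i-x^\beta\Big|\le1/K.
\]
\end{lemma}

\begin{proof}
Take $\tau_j=t^{m^{j-1}}$. Then $\tau^\beta=t^{\nu(\beta)}$, where the
integers $\nu(\beta)=\sum_j\beta_jm^{j-1}$, $\beta\in\cM$, are distinct
because $0\le\beta_j<m$. Call two nonzero minors adjacent if they have the
same rows and differ by the exchange of one column. Their ratio is a fixed
multiple of $t^p$ for an integer $p\ne0$. Hence its absolute value lies in
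$(1/K,K)$ for at most one $t$ in the list $K^2,K^4,K^6,\dots$. There are at
most $C$ adjacent pairs, so among the first $C+1$ terms of the list we find
a $t$ for which no such ratio has absolute value in $(1/K,K)$. Fix this
$t$.

Let $Y$ be the submatrix giving the largest minor; we may assume
$\cB\neq\emptyset$. Then $|\det Y|\ge1$. Each entry of $Y^{-1}$ is, up to
sign, a minor of $H$ divided by $\det Y$, so it lies in $[-1,1]$. Let $H'$
consist of the rows of $H$ that meet $Y$. The columns of $Y^{-1}H'$ indexed
by $\cB$ form the identity matrix. By Cramer's rule, every other nonzero
entry of $Y^{-1}H'$ is, up to sign, a minor adjacent to $\det Y$ divided by
$\det Y$. Its absolute value is at most $1$, and hence at most $1/K$. The
rows of $Y^{-1}H'$ therefore give the required combinations.
\end{proof}

\section{Solution of Local Problems}\label{induction}

\begin{mainlemma}
There is a constant $A=A(m,n)\ge1$ such that the following holds for
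$\ell=0,1,\dots,N+1$. Let $(\Omega,E,f)$ be a local problem, let $M>0$, and
let $\cA$ be monotonic with $w(\cA)>N-\ell$. Suppose that
\[
P\quad\text{and}\quad P\pm AMx^\alpha\ \ (\alpha\in\cA)
\quad\text{belong to}\quad\Gamma_{(D+1)^{2\ell}}(M).
\]
Then some $F\in\cF(E)$ satisfies $\|F-P\|_\Omega\le C(m,n,\ell)M$.
\end{mainlemma}

The proof is by induction on $\ell$ and occupies this section. For $\ell=0$
the statement is vacuous. Let $\ell\ge1$, assume the statement for
$\ell-1$, and fix data as above. Dividing $f$ and $P$ by $M$, we may
suppose that $M=1$. Set
\begin{gather*}
k=(D+1)^{2\ell-2},\qquad V=V_\cA,\qquad
\cC=\{F\in\X(\Omega):\|F-P\|_\Omega\le1+m!A\},\\
G(y)=G_k(y,\cC),\qquad G^+(y)=G_{(D+1)k}(y,\cC)\subset G(y).
\end{gather*}

We will pick a jet $P^y\in P+V$ at each $y\in\Omega$. At any given scale,
either the jets near $y$ agree well with $P^y$ (Lemma \ref{rigid}), or the
induction hypothesis solves the problem near $y$ (Lemma \ref{local}). We
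then patch the solutions at the scale where one alternative gives way to
the other.

\subsection{A Jet at Each Point}

\begin{lemma}\label{jets}
If $A$ exceeds a constant determined by $m$, $n$, then for each
$y\in\Omega$ there exist
\[
P^y\in P+V\quad\text{and}\quad R^y_\alpha\in(x-y)^\alpha+V\ \ (\alpha\in\cA)
\]
such that $|R^y_\alpha|\le C$, and such that $P^y$ and all the
$P^y\pm R^y_\alpha$ belong to $G^+(y)$.
\end{lemma}

\begin{proof}
In this proof the constants $C$ are independent of $A$. The closed unit
balls of $\X(\Omega)$ centered at $P$ and at $P\pm Ax^\alpha$ lie in $\cC$.
Applying Lemma \ref{hel} to each of them, with $(D+1)k$ in place of $k$, we
get $P_0,P_\alpha^\pm\in G^+(y)$ with
\[
|P_0-P|\le C,\qquad|P_\alpha^\pm-(P\pm Ax^\alpha)|\le C.
\]
Let $\bar P$ be the mean of these $2\#(\cA)+1$ polynomials, and let
$e_\alpha=(P_\alpha^+-P_\alpha^-)/(2A)$. Then $|\bar P-P|\le C$ and
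$|e_\alpha-x^\alpha|\le C/A$. By convexity,
\[
\bar P+\sum_{\alpha\in\cA}t_\alpha e_\alpha\in G^+(y)
\quad\text{if all }|t_\alpha|\le\frac{2A}{2D+1}.
\]

Consider the linear map of $\cP$ that sends $x^\alpha$ to $e_\alpha$ for
$\alpha\in\cA$ and fixes the other monomials. For large $A$ it is within
$1/2$ of the identity in operator norm. Hence each $R\in\cP$ is congruent
modulo $V$ to a unique $\pi R=\sum_{\alpha\in\cA}t_\alpha e_\alpha$, and
$|t_\alpha|\le2|R|$. The map $\pi$ is linear, $|\pi R|\le C|R|$, and
$\bar P+\pi R\in G^+(y)$ whenever $|R|\le A/(2D+1)$. Since
$|P-\bar P|\le C$ and $|(x-y)^\alpha|\le C$, the polynomials
\[
P^y=\bar P+\pi(P-\bar P),\qquad R_\alpha^y=\pi\big((x-y)^\alpha\big)
\]
have the stated properties when $A$ is large.
\end{proof}

We now fix $A$, independently of $\ell$, and we fix the $P^y$ and
$R^y_\alpha$. Every element of $G(y)$ is the jet of a function in $\cC$.
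Together with Lemma \ref{jets} and \eqref{move}, this gives
\begin{equation}\label{bounded}
|P^y-P|_{y,1}\le C,\qquad|R_\alpha^y|_{y,1}\le C,\qquad
|W|_{y,1}\le C\ \text{ if }P^y+W\in G(y).
\end{equation}

\subsection{Rigid Points}

Let $L\ge1$ be a large constant, to be fixed in terms of $m$, $n$. Until
then, $c$ and $C$ do not depend on $L$, while $C_L$ may. For
$0<\delta\le1$, we call a point $y\in\Omega$ \underline{$\delta$-rigid} if
\begin{align}
|R_\alpha^y|_{y,\delta}&\le L\delta^{|\alpha|}
&&\text{for all }\alpha\in\cA,\text{ and}\label{R1}\\
|W|_{y,\delta}&\le L\delta^m
&&\text{for all }W\in V\text{ with }P^y+W\in G(y).\label{R2}
\end{align}
We take $L$ larger than the constants in \eqref{bounded}. Then \eqref{R1}
is automatic for the derivatives of order greater than $|\alpha|$. All the
other inequalities in \eqref{R1} and \eqref{R2} become weaker as $\delta$
grows. Therefore,
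\begin{equation}\label{mono}
\begin{gathered}
\text{every point of $\Omega$ is $1$-rigid, and}\\
\text{a $\delta$-rigid point is $\delta'$-rigid for $\delta\le\delta'\le1$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{rigid}
If $y$ is $\delta$-rigid, $z\in\Omega$, and $|z-y|\le5\delta$, then
$|P^z-P^y|_{y,\delta}\le CL\delta^m$.
\end{lemma}

\begin{proof}
Since $P^z\in G^+(z)$, Lemma \ref{hel} applies to the convex set
$\{F\in\cC:J_zF=P^z\}$. It gives $\tilde P\in G(y)$ such that
$\tilde P=J_yF$ and $P^z=J_zF$ for some $F\in\cC$. By \eqref{taylor},
\[
\tilde P-P^z=\sum_{\beta\in\cM}b_\beta(x-y)^\beta
\quad\text{with }|b_\beta|\le C\delta^{m-|\beta|}.
\]
Put $R=\sum_{\alpha\in\cA}b_\alpha R^y_\alpha$ and $W=\tilde P-P^y-R$. From
\eqref{R1} we get $|R|_{y,\delta}\le CL\delta^m$. By \eqref{V} we have
$\tilde P-P^z-R\in V$. Also $P^z-P^y\in V$, and so $W\in V$.

Let $s=1+\sum_{\alpha\in\cA}|b_\alpha|\le C$. Lemma \ref{jets} and
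convexity show that $P^y-R/s\in G(y)$, and hence that
\[
P^y+\frac{W}{1+s}=\frac{\tilde P+s(P^y-R/s)}{1+s}\in G(y).
\]
Now \eqref{R2} gives $|W|_{y,\delta}\le CL\delta^m$. The lemma follows from
the identity $P^z-P^y=W+R-(\tilde P-P^z)$.
\end{proof}

\subsection{Solutions Near a Point}

\begin{lemma}\label{local}
Suppose $L$ exceeds a constant determined by $m$, $n$. Let $y\in\Omega$,
$0<\delta\le1$, and $U=\{x\in\Omega:|x-y|<2\delta\}$. Assume that
$\#(E\cap U)\le1$ or that $y$ is not $\delta$-rigid. Then there is a
nonnegative $F\in\X(U)$, equal to $f$ on $E\cap U$, such that
\[
|\partial^\beta(F-P^y)|\le C_L\delta^{m-|\beta|}
\quad\text{on }U,\text{ for }|\beta|\le m.
\]
\end{lemma}

\begin{proof}
If $\#(E\cap U)\le1$, then $P^y=J_yF$ for some $F\in\cC\cap\cF(E\cap U)$,
and \eqref{taylor} gives the estimate. So assume that $y$ is not
$\delta$-rigid.

\medskip\noindent\underline{Step 1: Centering.}
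If \eqref{R2} fails, take a $W$ that violates it and shrink it so that
$|W|_{y,\delta}=L\delta^m$. If \eqref{R2} holds, take $W=0$. In both cases
$W\in V$ and $P^y+W\in G(y)$. Let $R_1,\dots,R_d$ be the list consisting of
the $R^y_\alpha$ and $W$, and put $P^*=P^y+W/2$.

The polynomials $P^*\pm W/2$ lie in $G(y)$. So does
$P^*\pm R^y_\alpha/2$, which is the midpoint of $P^y+W$ and
$P^y\pm R^y_\alpha$. Thus
\begin{equation}\label{box}
P^*+\frac1{2d}\sum_ic_iR_i\in G(y)\quad\text{if all }|c_i|\le1.
\end{equation}

\medskip\noindent\underline{Step 2: A new local problem.}
Let $K=AC_*$, and let $T$ be given by Lemma \ref{minor}. For
$\tau\in[2,T]^n$ define
\[
\psi(u)=y+\delta(\tau_1u_1,\dots,\tau_nu_n),\qquad
\Omega'=\psi^{-1}(U)\subset[-1,1]^n.
\]
Then $(\Omega',\psi^{-1}(E\cap U),f\circ\psi)$ is a local problem. We write
$\Gamma'_k$ for its sets $\Gamma_k$. By \eqref{taylor}, every $F\in\cC$
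satisfies $\|(F-J_yF)\circ\psi\|_{\Omega'}\le\mu$, where $\mu=C_1\delta^m$
and $C_1=C(m,n)$ does not depend on $\tau$. Consequently,
\begin{equation}\label{pull}
P'\circ\psi\in\Gamma'_k(\mu)\quad\text{for every }P'\in G(y).
\end{equation}

Apply Lemma \ref{minor} to the polynomials $R_i(y+\delta u)/(2dK\mu)$, and
fix the resulting $\tau$, $H$ and $\cB$. For each $\beta\in\cB$ we obtain
$R=\frac1{2d}\sum_ic_iR_i$ with $|c_i|\le1$ and
$|R\circ\psi-K\mu u^\beta|\le\mu$. By \eqref{box} and \eqref{pull}, we have
$(P^*\pm R)\circ\psi\in\Gamma_k'(\mu)$, and also
$P^*\circ\psi\in\Gamma_k'(\mu)$. Let $\cA'$ be the smallest monotonic set
containing $\cB$, and let $M'=C_*\mu$, so that $K\mu=AM'$. Lemma \ref{mult}
now shows that
\begin{equation}\label{new}
P^*\circ\psi\quad\text{and}\quad
P^*\circ\psi\pm AM'u^\alpha\ \ (\alpha\in\cA')
\quad\text{belong to}\quad\Gamma'_k(M').
\end{equation}

\medskip\noindent\underline{Step 3: The weight increases.}
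Let $a_{i\beta}=\partial^\beta R_i(y)/\beta!$. The matrix $H$ arises from
$(a_{i\beta})$ by multiplying column $\beta$ by
$\delta^{|\beta|-m}\tau^\beta/(2dKC_1)$. A minor with column set $\cB'$ is
thereby multiplied by a factor between $c\delta^{-w(\cB')}$ and
$C\delta^{-w(\cB')}$. Since $|a_{i\beta}|\le C$ by \eqref{bounded}, the
largest minor of $H$ has absolute value at most $C\delta^{-w(\cB)}$.

We next find a minor of $H$ of absolute value at least
$cL\delta^{-w(\cA)}$. Look at the columns of $(a_{i\beta})$ indexed by
$\cA$. By \eqref{V}, the rows belonging to the $R^y_\alpha$ form the
identity matrix there, and the row belonging to $W$ vanishes there.
\begin{itemize}
\item Suppose \eqref{R2} fails. Then the row of $W$ has an entry $a$ with
$|a|=L\delta^{m-|\beta|}$ in some column $\beta\notin\cA$. Take all rows
and the columns $\cB'=\cA\cup\{\beta\}$. This minor of $(a_{i\beta})$ is
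$\pm a$, and $w(\cB')=w(\cA)+m-|\beta|$.
\item Suppose \eqref{R1} fails for $\alpha$. Then the row of $R^y_\alpha$
has an entry $a$ with $|a|>L\delta^{|\alpha|-|\beta|}$ in some column
$\beta$, and $\beta\notin\cA$ because $L\ge1$. Omit the row of $W$ and take
the columns $\cB'=(\cA\setminus\{\alpha\})\cup\{\beta\}$. This minor is
$\pm a$, and $w(\cB')=w(\cA)+|\alpha|-|\beta|$.
\end{itemize}
In either case $|a|\delta^{-w(\cB')}\ge L\delta^{-w(\cA)}$, as desired.
Comparing with the largest minor, we obtain
\[
cL\delta^{-w(\cA)}\le C\delta^{-w(\cB)}.
\]
If $L>C/c$, this forces $w(\cB)>w(\cA)$, since $\delta\le1$. Hence
$w(\cA')\ge w(\cA)+1>N-(\ell-1)$.

\medskip\noindent\underline{Step 4: Induction.}
By \eqref{new} and Step 3, the Main Lemma for $\ell-1$ applies to the new
problem. It gives a nonnegative $F'\in\X(\Omega')$, equal to $f\circ\psi$
on $\psi^{-1}(E\cap U)$, with
$\|F'-P^*\circ\psi\|_{\Omega'}\le C\delta^m$. The function
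$F=F'\circ\psi^{-1}$ then satisfies
$|\partial^\beta(F-P^*)|\le C\delta^{m-|\beta|}$ on $U$ for $|\beta|\le m$.
Since $|P^*-P^y|_{y,\delta}\le L\delta^m$, the required estimate follows
from \eqref{move}.
\end{proof}

\subsection{Patching}

We fix $L=L(m,n)$ as above and absorb it into the constants $C$.

Call a dyadic cube $Q$ with $\delta_Q\le1/2$ \underline{OK} if
$\#(E\cap5Q)\le1$, or if $\Omega\cap5Q$ contains no $\delta_Q$-rigid point.
Since $E$ is finite, all cubes below a certain size are OK. So the maximal
OK cubes partition $\R^n$, and finitely many of them meet $\Omega$. These
last are the \underline{CZ cubes}. They have two properties:
\begin{gather}
\text{if $Q$ is CZ, then $\Omega\cap5Q^+$ contains a $2\delta_Q$-rigid
point;}\label{parent}\\
\text{if $Q$, $Q'$ are CZ and $2Q\cap2Q'\ne\emptyset$, then
$\delta_Q\le4\delta_{Q'}$.}\label{geom}
\end{gather}
Indeed, \eqref{parent} follows from \eqref{mono} if $\delta_Q=1/2$, and
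otherwise from the fact that $Q^+$ is not OK. If \eqref{geom} failed, we
would have $\delta_{Q'}\le\delta_Q/8$ and hence $5(Q')^+\subset5Q$. By
\eqref{mono}, the cube $(Q')^+$ would be OK, contrary to the maximality
of $Q'$.

By \eqref{geom}, no point lies in more than $C$ of the doubled CZ cubes.
For each CZ cube choose a smooth $\varphi_Q\ge0$, equal to $1$ on $Q$ and
supported in the interior of $2Q$, with
$|\partial^\beta\varphi_Q|\le C\delta_Q^{-|\beta|}$ for $|\beta|\le m$. On
$\Omega$, the functions $\theta_Q=\varphi_Q/\sum_{Q'}\varphi_{Q'}$ are
nonnegative and sum to $1$. By \eqref{geom}, they also satisfy
$|\partial^\beta\theta_Q|\le C\delta_Q^{-|\beta|}$.

For each CZ cube pick $y_Q\in Q\cap\Omega$. With $y=y_Q$ and
$\delta=\delta_Q$, the set $U$ of Lemma \ref{local} satisfies
$\Omega\cap2Q\subset U\subset5Q$. As $Q$ is OK, that lemma applies; call
the resulting function $F_Q$. Then
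\[
F=\sum_Q\theta_QF_Q
\]
is nonnegative on $\Omega$ and equal to $f$ on $E$. Thus $F\in\cF(E)$, and
it remains to estimate $F-P$.

Fix $x\in\Omega$, and let $Q$ be a CZ cube with $x\in2Q$. Let $z$ be a
point given by \eqref{parent}. Both $x$ and $y_Q$ lie in $5Q^+$, so they
are within $10\delta_Q$ of $z$. Lemma \ref{rigid} compares $P^x$ and
$P^{y_Q}$ with $P^z$, and with \eqref{move} it yields
$|P^{y_Q}-P^x|_{x,2\delta_Q}\le C\delta_Q^m$. Combining this with Lemma
\ref{local}, we find that
\[
|\partial^\beta(F_Q-P^x)(x)|\le C\delta_Q^{m-|\beta|}
\quad\text{for }|\beta|\le m.
\]
Now apply Leibniz's rule at $x$ to the identity
$F-P^x=\sum_Q\theta_Q(F_Q-P^x)$, in which $P^x$ is a fixed polynomial. We
get
\[
|\partial^\beta(F-P^x)(x)|\le C\sum_{Q:\,x\in2Q}\delta_Q^{m-|\beta|}\le C
\quad\text{for }|\beta|\le m.
\]
(When $\X=C^{m-1,1}$ and $|\beta|=m$, we exclude a null set of $x$, which
depends only on the finitely many $F_Q$.) Finally, $|P^x-P|_{x,1}\le C$ by
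\eqref{bounded}. Hence $\|F-P\|_\Omega\le C$. This finishes the induction
and proves the Main Lemma. \qed

\section{$C^m$ and $C^{m-1,1}$ Interpolation by Nonnegative Functions}
\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
First let $E$ be finite, in either flavor. Take $\Omega=(-1,1)^n$. The
hypothesis implies that $0\in\Gamma_{k^\#}(1)$ for the local problem
$(\Omega,E\cap\Omega,f)$. We apply the Main Lemma with $\ell=N+1$,
$\cA=\emptyset$, $P=0$ and $M=1$, and we do the same for each integer
translate of the data. For every $p\in\mathbb{Z}^n$ this gives a
nonnegative $F_p\in\X(p+\Omega)$ of norm at most $C$, equal to $f$ on
$E\cap(p+\Omega)$.

Fix a smooth $\chi\ge0$, compactly supported in $\Omega$, with
$\sum_p\chi(x-p)\equiv1$. Then $F(x)=\sum_p\chi(x-p)F_p(x)$ is nonnegative,
agrees with $f$ on $E$, and has norm at most $C^\#=C(m,n)$ in $\X(\R^n)$.
This proves (A), and it proves (B) for finite sets.

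Now let $E$ be arbitrary in (B). By Ascoli's theorem, the set
\[
\mathcal{K}=\{F\in C^{m-1,1}(\R^n):F\ge0,\
\|F\|_{C^{m-1,1}(\R^n)}\le C^\#\}
\]
is compact for locally uniform convergence; note that $L^\infty$ bounds on
distribution derivatives pass to such limits. By the finite case, any
finitely many of the closed sets $\{F\in\mathcal{K}:F(x)=f(x)\}$, $x\in E$,
have a common element. So all of them do, and this proves (B).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, $C^m$ norms on finite sets and
$C^m$ extension criteria, \emph{Duke Math. J.} 137 (2007), 1--18.

\bibitem{BS} Y. Brudnyi and P. Shvartsman, Generalizations of Whitney's
extension theorem, \emph{Internat. Math. Res. Notices} (1994), no.~3,
129--139.

\bibitem{CFI} J. Carruth, A. Frei-Pearson and A. Israel, The norm of linear
extension operators for $C^{m-1,1}(\R^n)$, arXiv:2109.03770.

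\bibitem{CFIK} J. Carruth, A. Frei-Pearson, A. Israel and B. Klartag, A
coordinate-free proof of the finiteness principle for the Whitney extension
problem, arXiv:1808.06658.

\bibitem{F1} C. Fefferman, A sharp form of Whitney's extension theorem,
\emph{Ann. of Math.} 161 (2005), 509--577.

\bibitem{F2} C. Fefferman, A generalized sharp Whitney theorem for jets,
\emph{Rev. Mat. Iberoam.} 21 (2005), 577--688.

\bibitem{FIL1} C. Fefferman, A. Israel and G. K. Luli, Finiteness
principles for smooth selection, \emph{Geom. Funct. Anal.} 26 (2016),
422--477; arXiv:1603.02323.

\bibitem{FIL2} C. Fefferman, A. Israel and G. K. Luli, Interpolation of
data by smooth nonnegative functions, \emph{Rev. Mat. Iberoam.} 33 (2017),
305--324; arXiv:1603.02330.

\bibitem{FK} C. Fefferman and B. Klartag, Fitting a $C^m$-smooth function
to data II, \emph{Rev. Mat. Iberoam.} 25 (2009), 49--273.

\bibitem{JL} F. Jiang and G. K. Luli, Nonnegative $C^2(\R^2)$
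interpolation, arXiv:1901.09876.

\bibitem{JLO} F. Jiang, G. K. Luli and K. O'Neill, On the shape fields
finiteness principle, arXiv:2010.09827.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{S87} P. Shvartsman, Traces of functions of Zygmund class,
\emph{Siberian Math. J.} 28 (1987), 853--863.

\bibitem{S08} P. Shvartsman, The Whitney extension problem and Lipschitz
selections of set-valued mappings in jet-spaces, \emph{Trans. Amer. Math.
Soc.} 360 (2008), 5529--5550.

\bibitem{W} H. Whitney, Analytic extensions of differentiable functions
defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\end{thebibliography}

\end{document}
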